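\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\can}{\overline{\boldsymbol{X}}{}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}

\title{\textsc{Local rough path lifts via staircases and pulses}}
\author{Claude}
\date{Autonomous unpublished manuscript}

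\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Chevyrev and Ferrucci on the locality of rough path lifts.

In the deterministic setting, one identity between the areas of four paths excludes both local and time translation--invariant L\'evy areas on $\frac12$-H\"older paths. No homogeneity assumption is needed.

In the stochastic setting, we write fractional Brownian motion as a superposition of independent rectangular pulses. The same identity then excludes local lifts for $H\le\frac14$ in dimension at least two, because the crossing pairs of pulses have infinite measure. For $H>\frac14$, the classification of local lifts follows from a variance bound which holds because a pulse has only two ends. Neither argument assumes that the lift has moments, so we also recover Han's extension of the theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

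Below the Young threshold, a H\"older path $X$ does not determine its iterated integrals. Rough path theory \cite{Lyo98} treats them as additional data $\bX^{(n)}_{s,t}$, and such data can always be found \cite{LV07}. Chevyrev and Ferrucci \cite{CF26} asked when the choice can be made \emph{local}, so that $\bX_{s,t}$, like a true integral, is a function of the increments of $X$ on $[s,t]$. Their answer consists of two theorems, one for deterministic paths and one for fractional Brownian motion. We reprove both, under weaker hypotheses.

All the non-existence statements come from one observation (Lemma~\ref{lem:four}). Perturb a planar path by a horizontal loop $U$, by a vertical loop $V$, or by both, where $U$ and $V$ never move at the same time. In the alternating sum of the four areas, everything that a local rule is free to choose cancels, and only the classical area of the staircase $(U,V)$ remains. So it suffices to find admissible perturbations which enclose a large area.

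\paragraph{Deterministic lifts.}
The first theorem \cite[\S2]{CF26} provides a three-dimensional space of $\frac12$-H\"older paths with no local, homogeneous area process, and a $\frac12$-H\"older path with no time translation--invariant one. The two parts are proved there by separate constructions based on the L\'evy C curve, each with its own recursion for the area. In Theorem~\ref{thm:determ} one path and one argument serve for both parts. The area is read off a lacunary Fourier series, of the kind used since Young \cite{You36} to show that his condition is sharp. Homogeneity plays no role, and the dimension drops to two, which is optimal.

\paragraph{Stochastic lifts.}
The second theorem \cite[\S3]{CF26} concerns local, square-integrable lifts of fractional Brownian motion (fBm) with Hurst parameter $H\le\frac12$. There are none if $H\le\frac14$ and the dimension is at least two. If $H>\frac14$, they are the translates of the canonical lift \cite{CQ02} by deterministic rough paths above zero. The proof expands the lift in Wiener chaos and studies the kernels in fractional Sobolev spaces.

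Han \cite[Theorem~1.1]{Han26} removed the moment assumption, as conjectured in \cite{CF26}, and his is the closest work to ours; its method is outlined in \cite[\S1.7]{Han26}. For $H\le\frac14$, he takes a mixed difference over four resampled paths, converts it into a Hilbert--Schmidt bound by the Carbery--Wright inequality, and violates this bound with oscillatory packets in the Cameron--Martin space. For $H>\frac14$, he shows that local additive processes of H\"older exponent above $\frac12$ are deterministic, and applies this level by level. The use of a mixed difference together with anti-concentration, and the reduction to additive processes, are thus due to Han.

Our simplification is to carry out both steps in the pulse representation of fBm, which goes back to Takenaka \cite{Tak91} and to Cioczek-Georges and Mandelbrot \cite{CGM95}. Reversing the sign of some pulses preserves the law and produces a staircase directly. The threshold $\frac14$ then appears as the divergence of $\int_0 r^{4H-2}\dif r$, which measures the crossing pairs of pulses. Moreover, functionals of non-overlapping time intervals form a read-$2$ family in the sense of \cite{GLSS15}. The martingale argument behind the Efron--Stein inequality therefore bounds the variance of their sum, a task for which \cite[\S3.1]{CF26} uses Gebelein's inequality.

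The resulting proof of Theorem~\ref{thm:fbm} involves no chaos expansion, Sobolev space or Cameron--Martin space. Beyond textbook facts, its only input is the existence of the canonical lift, which is needed to state the theorem.

\paragraph{Notation.}
We write $\triangle=\{(s,t):0\le s\le t\le1\}$ and $X_{s,t}=X_t-X_s$. For $I=[s,t]$, a subscript $I$ stands for $s,t$. Two paths \emph{have the same increments on} $I$ if their difference is constant on $I$. The space of real $\gamma$-H\"older paths on $[0,1]$ is $C^\gamma$, with seminorm $\|\cdot\|_\gamma$. The symbol $\lesssim$ hides a finite constant, which may be random in almost sure statements.

\section{Area processes}\label{sec:determ}

We use the definitions of \cite[\S2]{CF26}.

\begin{defn}
An \emph{area process} on a planar path $Z=(X,Y)$ is a bounded function $\A(Z)\colon\triangle\to\R$ which satisfies Chen's identity over $Z$:
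\begin{equation}\label{eq:chen}
\A_{s,t}=\A_{s,u}+\A_{u,t}+\tfrac12(X_{s,u}Y_{u,t}-Y_{s,u}X_{u,t}),\qquad s\le u\le t.
\end{equation}
It is \emph{time translation--invariant} if $\A_{s+\tau,t+\tau}(Z)=\A_{s,t}(Z)$ whenever $Z_{s+\tau,u+\tau}=Z_{s,u}$ for all $u\in[s,t]$.

An area process on a set $P$ of paths is a choice of $\A(Z)$ for each $Z\in P$. It is \emph{local} if $\A_I(Z)=\A_I(Z')$ whenever $Z,Z'\in P$ have the same increments on $I$. It is \emph{homogeneous} if $\A(aX,bY)=ab\,\A(X,Y)$ whenever $a,b\ge0$ and both paths lie in $P$.
\end{defn}

\begin{thm}\label{thm:determ}
There is a path $Z=(X,Y)\in C^{1/2}\times C^{1/2}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item There is no local area process on $\{(X,Y),(X,0),(0,Y),(0,0)\}$. Hence there is none, homogeneous or not, on the plane spanned by $(X,0)$ and $(0,Y)$, or on any three-dimensional space containing that plane.
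\item There is no time translation--invariant area process on $Z$.
\end{enumerate}
\end{thm}

\begin{rem}
Every one-dimensional space of continuous paths has a local, homogeneous area process, namely $\A_{s,t}(X,Y)=\frac12(Y_sX_{s,t}-X_sY_{s,t})$. Indeed, distinct multiples of a path have the same increments on $I$ only if the path is constant on $I$, and then $\A_I$ vanishes on both.
\end{rem}

For $N\ge1$, we call $I_j=[\frac{j-1}{2N},\frac j{2N}]$, $1\le j\le2N$, the \emph{cells}. A \emph{staircase} is a pair $(U,V)$ of real paths vanishing at $0$ and $1$ such that, for some $N$, $U$ is constant on each even cell and $V$ is constant on each odd cell. Its area is
\[
Q(U,V)=\sum_{i<j}U_{I_i}V_{I_j}.
\]

\begin{lem}[Four paths]\label{lem:four}
Let $(U,V)$ be a staircase and $Z^{00}$ any planar path. For $a,b\in\{0,1\}$, let $\A^{ab}$ satisfy Chen's identity over $Z^{ab}=Z^{00}+(aU,bV)$. Suppose that $\A^{ab}_{I_j}=\A^{a'b'}_{I_j}$ whenever $Z^{ab}$ and $Z^{a'b'}$ have the same increments on the cell $I_j$. Then
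\[
\A^{11}_{0,1}-\A^{10}_{0,1}-\A^{01}_{0,1}+\A^{00}_{0,1}=Q(U,V).
\]
\end{lem}

\begin{proof}
The last term of \eqref{eq:chen} is bilinear in $(X,Y)$, so $D=\A^{11}-\A^{10}-\A^{01}+\A^{00}$ satisfies Chen's identity over $(U,V)$. On an even cell $\A^{1b}_{I_j}=\A^{0b}_{I_j}$, and on an odd cell $\A^{a1}_{I_j}=\A^{a0}_{I_j}$. Thus $D_{I_j}=0$ for every $j$, and iterating \eqref{eq:chen} gives
\[
D_{0,1}=\tfrac12\sum_{i<j}(U_{I_i}V_{I_j}-V_{I_i}U_{I_j}).
\]
This equals $Q(U,V)$, because $\sum_{i,j}U_{I_i}V_{I_j}=U_{0,1}V_{0,1}=0$ and the terms with $i=j$ vanish.
\end{proof}

\begin{lem}\label{lem:large}
There is a constant $C$ such that $Q$ is unbounded above on the staircases with $\|U\|_{1/2},\|V\|_{1/2}\le C$.
\end{lem}

\begin{proof}
Put
\[
x_t=\sum_{k=1}^n2^{-k}\big(\cos(2\pi4^kt)-1\big),\qquad y_t=\sum_{k=1}^n2^{-k}\sin(2\pi4^kt).
\]
Uniformly in $n$, both $|x_{s,t}|$ and $|y_{s,t}|$ are at most $\sum_k2^{-k}\min(2,2\pi4^k|t-s|)\lesssim|t-s|^{1/2}$. By orthogonality, $\int_0^1x\dif y=\pi n$.

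Let $\sigma,\tau\colon[0,1]\to[0,1]$ be the continuous maps starting at $0$ such that $\sigma$ has slope $2$ on odd cells and $0$ on even cells, and $\tau$ the reverse. Then $(U,V)=(x\circ\sigma,y\circ\tau)$ is a staircase whose seminorms are at most $\sqrt2$ times those of $x$ and $y$. Its area is the Riemann sum $\sum_{l=1}^Nx_{l/N}\,y_{(l-1)/N,\,l/N}$, which tends to $\pi n$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:determ}]
For $k\ge1$, split $[2^{-k},2^{-k+1}]$ into four intervals $J_k^{ab}$, $a,b\in\{0,1\}$, of length $\ell_k=2^{-k-2}$. By Lemma~\ref{lem:large}, choose a staircase $(U^k,V^k)$ with seminorms at most $C$ and $\ell_kQ(U^k,V^k)\ge k$. Set $Z_0=0$ and, on $J_k^{ab}=[r,r+\ell_k]$,
\[
Z_{r+\ell_kt}=\sqrt{\ell_k}\,(aU^k_t,bV^k_t),\qquad t\in[0,1].
\]
On each of these intervals, both components of $Z=(X,Y)$ have seminorm at most $C$ and vanish at the endpoints. Hence $\|X\|_{1/2},\|Y\|_{1/2}\le2C$.

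We apply Lemma~\ref{lem:four} with $Z^{00}=0$ and the staircase $\sqrt{\ell_k}\,(U^k,V^k)$, after mapping the relevant intervals affinely onto $[0,1]$. If $\A$ is local on the four paths $(aX,bY)$, the lemma applies to the restrictions of $\A(aX,bY)$ to $J^{11}_k$. If $\A$ is time translation--invariant on $Z$, it applies to the restrictions of $\A(Z)$ to the four intervals $J_k^{ab}$. We obtain, respectively,
\[
\sum_{a,b}(-1)^{a+b}\A_{J_k^{11}}(aX,bY)\ge k
\qquad\text{and}\qquad
\sum_{a,b}(-1)^{a+b}\A_{J_k^{ab}}(Z)\ge k.
\]
As $k$ is arbitrary, each contradicts the boundedness of area processes.
\end{proof}

\section{Local lifts of fractional Brownian motion}\label{sec:fbm}

Let $X$ be a $d$-dimensional fBm with parameter $H\in(0,\frac12]$. Its components are independent centred Gaussian processes with $X_0=0$ and $\E|X^\alpha_{s,t}|^2=|t-s|^{2H}$. Write $\P$ for its law on $\Omega=\{\omega\in C([0,1],\R^d):\omega_0=0\}$, and $\cF_{s,t}$ for the sigma-algebra generated by $X_{s,u}$, $u\in[s,t]$. Measurability is understood up to null sets. We fix
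\[
m=\lfloor1/H\rfloor,\qquad \tfrac1{m+1}<\eta<H.
\]

Let $\cL_n\subset(\R^d)^{\otimes n}$ be the space of homogeneous Lie polynomials of degree $n$. Let $\mathcal G^m=\exp(\cL_1\oplus\dots\oplus\cL_m)$ be the free nilpotent group, inside the tensor algebra truncated at level $m$. As in \cite{CF26}, rough paths are weakly geometric: an $\eta$-H\"older rough path is a map $\bX\colon\triangle\to\mathcal G^m$ with $\bX_{s,t}=\bX_{s,u}\otimes\bX_{u,t}$ and $|\bX^{(n)}_{s,t}|\lesssim|t-s|^{n\eta}$ for $1\le n\le m$.

\begin{defn}
A \emph{lift} of $X$ is a random variable $\bX$ on $\Omega$ which is almost surely an $\eta$-H\"older rough path with $\bX^{(1)}_{s,t}=X_{s,t}$. It is \emph{time-local} if each $\bX_{s,t}$ is $\cF_{s,t}$-measurable. It is \emph{local} if each coordinate $\bX^{\alpha_1\dots\alpha_n}_{s,t}$ is measurable with respect to the increments of $X^{\alpha_1},\dots,X^{\alpha_n}$ on $[s,t]$. It is \emph{square-integrable} if all these coordinates are in $L^2$.
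\end{defn}

The local lifts are the local $\eta$-RPLs of \cite{CF26}, and they are in particular time-local.

We use the following result of \cite{CQ02}; see \cite[Ch.~15]{FV10} for the H\"older form. For $H>\frac14$, the iterated integrals up to level $m$ of the dyadic piecewise linear interpolations of $X$ converge in $L^2$ to a square-integrable lift $\can$, the \emph{canonical lift}. This lift is local. For dyadic $s,t$ this is clear from the construction, and other intervals are approximated from inside using continuity.

\paragraph{Pulses.}
Suppose $H<\frac12$. We think of a point of $S=\{(u,v)\in\R^2:u<v\}$ as a rectangular pulse which rises at time $u$ and falls at time $v$. Set
\[
\mu(\mathrm du,\mathrm dv)=H(1-2H)(v-u)^{2H-2}\dif u\dif v,\qquad \nabla f(u,v)=f(u)-f(v).
\]
The function $\nabla\one_{[s,t]}$ is $\pm1$ on the pulses with exactly one end in $[s,t]$, and zero on all others. Therefore
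\begin{equation}\label{eq:norm}
\|\nabla\one_{[s,t]}\|^2_{L^2(\mu)}=2H(1-2H)\int_s^t\!\!\int_t^\infty(v-u)^{2H-2}\dif v\dif u=(t-s)^{2H}.
\end{equation}
Let $W=(W^1,\dots,W^d)$ be independent Gaussian white noises on $(S,\mu)$. By \eqref{eq:norm}, the continuous version of
\[
X_t=W(\nabla\one_{[0,t]})
\]
is an fBm, and we realise $X$ in this way. For a step function $f$ we have $\int f\dif X=W(\nabla f)$. If step functions $f_k$ converge to $f$ almost everywhere and $\int f_k\dif X$ converges in $L^2$, then the limit is $W(\nabla f)$. This is the Wiener integral $\int f\dif X$, and it is linear in $f$.

\begin{lem}\label{lem:var}
Let $J_1,\dots,J_N\subset[0,1]$ be intervals with disjoint interiors, and let $F_j\in L^2(\cF_{J_j})$. Then $\Var\sum_jF_j\le2\sum_j\Var F_j$.
\end{lem}

\begin{proof}
For $H=\frac12$ the $F_j$ are independent, so let $H<\frac12$. Put $J_0=\R\setminus\bigcup_{j\ge1}J_j$. Up to null sets, the blocks $S\cap(J_i\times J_k)$, $0\le i,k\le N$, partition $S$, and the restrictions of $W$ to them are independent. Reveal these restrictions one at a time, and let $\Delta_lF$ be the $l$-th martingale difference of a random variable $F$.

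The variable $F_j$ depends only on pulses with an end in $J_j$. So if the $l$-th block is $S\cap(J_i\times J_k)$, then $\Delta_lF_j=0$ unless $j\in\{i,k\}$. Each inner sum below thus has at most two non-zero terms, and
\[
\Var\sum_jF_j=\sum_l\E\Big(\sum_j\Delta_lF_j\Big)^2\le2\sum_{j,l}\E(\Delta_lF_j)^2=2\sum_j\Var F_j.\qedhere
\]
\end{proof}

As a first consequence we obtain Han's rigidity statement.

\begin{lem}\label{lem:rigid}
Let $\theta>\frac12$, and let $A_{s,t}$, $(s,t)\in\triangle$, be real $\cF_{s,t}$-measurable random variables. Suppose that, almost surely, $A_{s,t}=A_{s,u}+A_{u,t}$ and $|A_{s,t}|\lesssim|t-s|^\theta$ for all $s\le u\le t$. Then $A$ is almost surely equal to a deterministic function.
\end{lem}

\begin{proof}
Fix $\rho\in(\frac12,\theta)$ and $s<t$. Cut $[s,t]$ into $N$ equal intervals $J_j$, and put
\[
T_N=\sum_{j=1}^NA_{J_j}\one_{\{|A_{J_j}|\le N^{-\rho}\}}.
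\]
Since $\rho<\theta$, almost surely $T_N=A_{s,t}$ for all large $N$. By Lemma~\ref{lem:var}, $\Var T_N\le2N^{1-2\rho}\to0$. Hence the constants $\E T_N$ converge to $A_{s,t}$ in probability, so $A_{s,t}$ is almost surely constant. We conclude by taking rational $s,t$ and using continuity.
\end{proof}

The second consequence is needed only at level three.

\begin{lem}\label{lem:wiener}
Let $H\in(\frac14,\frac13]$, let $\psi\in C^{2\eta}$ be deterministic, and let $1\le\alpha\le d$. The Wiener integral $R_{s,t}=\int_s^t\psi_{s,u}\dif X^\alpha_u$ exists and is measurable with respect to the increments of $X^\alpha$ on $[s,t]$. It has a version such that, almost surely, for all $s\le u\le t$,
\begin{equation}\label{eq:R}
R_{s,t}=R_{s,u}+R_{u,t}+\psi_{s,u}X^\alpha_{u,t},\qquad|R_{s,t}|\lesssim|t-s|^{3\eta}.
\end{equation}
\end{lem}

\begin{proof}
Consider the left-point Riemann sum over $2^k$ equal subintervals $[u,v]$ of $[s,t]$. It vanishes for $k=0$. Passing from $k$ to $k+1$ adds $\sum_{[u,v]}\psi_{u,w}X^\alpha_{w,v}$, where $w$ is the midpoint of $[u,v]$. By Lemma~\ref{lem:var}, this centred variable has variance $\lesssim2^k(2^{-k}|t-s|)^{4\eta+2H}$. Since $4\eta+2H>1$, the Riemann sums converge in $L^2$. So $R_{s,t}$ exists, has the stated measurability, and satisfies
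\begin{equation}\label{eq:RL2}
\|R_{s,t}\|_{L^2}\lesssim|t-s|^{2\eta+H}.
\end{equation}
By linearity, $R_{s,t}=R_{0,t}-R_{0,s}-\psi_{0,s}X^\alpha_{s,t}$ almost surely. The Gaussian process $R_{0,\cdot}$ therefore has increments of $L^2$ norm $\lesssim|t-s|^H$, and so has a continuous version. The same formula then defines a continuous version of $R$, which obeys the identity in \eqref{eq:R} at all times.

The H\"older bound is the usual Kolmogorov chaining argument, cf.\ \cite[Theorem~3.1]{FH20}. Since $2\eta+H>3\eta$, the bound \eqref{eq:RL2}, Gaussian tails and Borel--Cantelli show that almost surely $|R_I|\lesssim|I|^{3\eta}$ uniformly over dyadic intervals $I$. An interval $[s,t]$ with dyadic endpoints splits into finitely many dyadic intervals $[u,v]$, at most two of each length. Hence
\[
|R_{s,t}|=\Big|\sum_{[u,v]}\big(R_{u,v}+\psi_{s,u}X^\alpha_{u,v}\big)\Big|\lesssim\sum_{[u,v]}\big(|v-u|^{3\eta}+|t-s|^{2\eta}|v-u|^\eta\big)\lesssim|t-s|^{3\eta},
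\]
and continuity extends this to all $s\le t$.
\end{proof}

For $H>\frac14$ we have $m\in\{2,3\}$ and $\eta>\frac14$. An $\eta$-H\"older rough path $\varphi=(0,\varphi^{(2)},\varphi^{(3)})$ above the zero path is then the same as the increments of an $n\eta$-H\"older path in $\cL_n$ for each $2\le n\le m$. Here and below, level three is omitted when $m=2$.

\begin{thm}[Local lifts of fBm]\label{thm:fbm}
Let $H\in(0,\frac12]$, and let $m$ and $\eta$ be as above.
\begin{enumerate}[label=(\alph*)]
\item If $d\ge2$ and $H\le\frac14$, then $X$ has no time-local lift.
\item If $H>\frac14$, then for every time-local lift $\bX$ there is a deterministic $\eta$-H\"older rough path $\varphi$ above the zero path such that, almost surely, for all $(s,t)\in\triangle$,
\begin{equation}\label{eq:class}
\begin{aligned}
\bX^{(2)}_{s,t}&=\can^{(2)}_{s,t}+\varphi^{(2)}_{s,t},\\
\bX^{(3)}_{s,t}&=\can^{(3)}_{s,t}+\int_s^t\varphi^{(2)}_{s,u}\otimes\mathrm dX_u+\int_s^t\mathrm dX_u\otimes\varphi^{(2)}_{u,t}+\varphi^{(3)}_{s,t}.
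\end{aligned}
\end{equation}
Conversely, for every such $\varphi$, these formulas define a local, square-integrable lift $\bX^\varphi$.
\end{enumerate}
\end{thm}

\begin{rem}
This contains the theorem of \cite[\S3]{CF26}, where the lift is assumed to be local and square-integrable. By (b), both properties follow from time-locality.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:fbm}(a)]
Suppose that $\bX$ is a time-local lift, and set $\A_{s,t}=\bX^{12}_{s,t}-\frac12X^1_{s,t}X^2_{s,t}$. Almost surely, $\A$ satisfies \eqref{eq:chen} over $(X^1,X^2)$. For each interval $I$, $\A_I$ is almost surely a Borel function of the increments of $X$ on $I$.

Fix $N$. Let $\Lambda_1$ be the union of the odd cells and $\Lambda_2$ that of the even cells. Let $S_i=S\cap(\Lambda_i\times\Lambda_i)$ be the set of pulses with both ends in $\Lambda_i$. Define
\[
U_t=-2W^1(\one_{S_1}\nabla\one_{[0,t]}),\qquad V_t=-2W^2(\one_{S_2}\nabla\one_{[0,t]}),
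\]
taking continuous versions, which exist by \eqref{eq:norm}. A pulse in $S_1$ has both ends in $[0,1]$ and neither inside an even cell. So $U_0=U_1=0$ and $U$ is constant on each even cell. The same reasoning applies to $V$, and $(U,V)$ is almost surely a staircase. Write $Q_N=Q(U,V)$.

Adding $U$ to $X^1$ reverses the sign of $W^1$ on $S_1$, and adding $V$ to $X^2$ reverses the sign of $W^2$ on $S_2$. These operations preserve the law of $W$, so each of the four paths $Z^{ab}=X+(aU,bV,0,\dots,0)$ has law $\P$. Lemma~\ref{lem:four} therefore gives, almost surely,
\begin{equation}\label{eq:QN}
Q_N=\sum_{a,b}(-1)^{a+b}\A_{0,1}(Z^{ab}).
\end{equation}
The law of each term on the right does not depend on $N$, so the sequence $(Q_N)$ is tight. We reach a contradiction by showing that $|Q_N|\to\infty$ in probability.

Since $W^1$ and $W^2$ are independent, $\E Q_N^2=16\|K\|^2_{L^2(\mu\otimes\mu)}$, where
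\[
K=\sum_{i<j}(\one_{S_1}\nabla\one_{I_i})\otimes(\one_{S_2}\nabla\one_{I_j}).
\]
At almost every pair of pulses $(u,v)\in S_1$ and $(u',v')\in S_2$, this kernel equals
\[
\one_{u<u'}-\one_{u<v'}-\one_{v<u'}+\one_{v<v'},
\]
which is $1$ if the pair belongs to the set of \emph{crossings} $\mathcal X=\{0<u<u'<v<v'<1\}$. Thus
\[
\E Q_N^2\ge16\int_{\mathcal X}\one_{\Lambda_1}(u)\one_{\Lambda_1}(v)\one_{\Lambda_2}(u')\one_{\Lambda_2}(v')\dif(\mu\otimes\mu).
\]
As $N\to\infty$, the integrand tends to $\frac1{16}$ weak-$*$ in $L^\infty([0,1]^4)$, as one sees by testing on boxes. Truncating the density of $\mu\otimes\mu$ and using monotone convergence, we get $\liminf_N\E Q_N^2\ge(\mu\otimes\mu)(\mathcal X)$. Both pulses of a crossing have length at most $r=v'-u$. For given $r$, the variable $u$ ranges over an interval of length $1-r$, and $(u',v)$ over a triangle of area $r^2/2$. Hence, because $H\le\frac14$,
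\begin{equation}\label{eq:cross}
(\mu\otimes\mu)(\mathcal X)\gtrsim\int_0^1(1-r)\,r^2\,r^{4H-4}\dif r=\infty.
\end{equation}
So $\E Q_N^2\to\infty$.

Finally, the singular value decomposition of the finite-rank kernel $K$ gives $Q_N=\sum_k\sigma_k\xi_k\xi_k'$, where the $\xi_k,\xi'_k$ are independent standard Gaussians and $\sum_k\sigma_k^2=\E Q_N^2$. For real $\lambda\ne0$,
\[
\E e^{i\lambda Q_N}=\prod_k(1+\lambda^2\sigma_k^2)^{-1/2}\le(1+\lambda^2\E Q_N^2)^{-1/2}\longrightarrow0.
\]
Averaging over a standard Gaussian $\lambda$ gives $\E e^{-Q_N^2/2}\to0$, that is, $|Q_N|\to\infty$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fbm}(b)]
We start with the converse. By Lemma~\ref{lem:wiener}, the integrals in \eqref{eq:class} exist, and $\bX^\varphi$ is local and square-integrable. Let
\[
L_{s,t}=\int_s^t[\varphi^{(2)}_{s,u},\mathrm dX_u]\in\cL_3.
\]
Since $\varphi^{(2)}_{u,t}=\varphi^{(2)}_{s,t}-\varphi^{(2)}_{s,u}$, the two integrals in \eqref{eq:class} add up to $M_{s,t}=X_{s,t}\otimes\varphi^{(2)}_{s,t}+L_{s,t}$. Consequently
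\[
\bX^\varphi_{s,t}=\can_{s,t}\otimes\exp\big(\varphi^{(2)}_{s,t}+L_{s,t}+\varphi^{(3)}_{s,t}\big)\in\mathcal G^m.
\]
By \eqref{eq:R}, we have $|M_{s,t}|\lesssim|t-s|^{3\eta}$, which gives the H\"older bounds, and
\[
M_{s,t}-M_{s,u}-M_{u,t}=\varphi^{(2)}_{s,u}\otimes X_{u,t}+X_{s,u}\otimes\varphi^{(2)}_{u,t}.
\]
Together with the additivity of $\varphi^{(2)}$ and $\varphi^{(3)}$, this turns Chen's identity for $\can$ into Chen's identity for $\bX^\varphi$. So $\bX^\varphi$ is a lift.

Now let $\bX$ and $\bY$ be time-local lifts which agree below level $n$, where $2\le n\le m$. The difference $\bX^{(n)}_{s,t}-\bY^{(n)}_{s,t}$ is $\cF_{s,t}$-measurable, and it is additive by Chen's identity. It is $\lesssim|t-s|^{n\eta}$ with $n\eta>\frac12$, so it is deterministic by Lemma~\ref{lem:rigid}. It lies in $\cL_n$, because it is the level-$n$ term of the group element $\bY_{s,t}^{-1}\otimes\bX_{s,t}$, whose levels $1,\dots,n-1$ vanish.

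Taking $n=2$ and $\bY=\can$ yields $\varphi^{(2)}$. If $m=3$, taking $n=3$ and $\bY=\bX^{(0,\varphi^{(2)},0)}$ then yields $\varphi^{(3)}$. Thus $\bX=\bX^\varphi$.
\end{proof}

\subsection{Lifts defined on a Borel set}

A small change to the proof of (a) gives the stronger statement conjectured in \cite[\S3.1]{CF26} and first proved in \cite[Theorem~1.1(i)]{Han26}.

\begin{prop}
Let $d\ge2$, $H\le\frac14$, and let $B\subset\Omega$ be a Borel set. Suppose that Borel maps $\A_{s,t}\colon B\to\R$ satisfy \eqref{eq:chen} over $(\omega^1,\omega^2)$ for each $\omega\in B$, and that $\A_I(\omega)=\A_I(\omega')$ whenever $\omega,\omega'\in B$ have the same increments on $I$. Then $\P(B)=0$.
\end{prop}

\begin{proof}
If not, then $B'=\{\omega\in B:|\A_{0,1}(\omega)|\le c\}$ has probability $p>0$ for some $c<\infty$. By martingale convergence, there are $\varepsilon>0$ and a function $G$ of the restriction of $W$ to $\{v-u\ge\varepsilon\}$ such that $\E|\one_{B'}(X)-G|\le p/8$.

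Repeat the construction in the proof of Theorem~\ref{thm:fbm}(a), keeping in $S_1$ and $S_2$ only the pulses shorter than $\varepsilon$. The integral in \eqref{eq:cross} diverges on $(0,\varepsilon)$, so we still have $|Q_N|\to\infty$ in probability.

The sign changes preserve the law of $W$ and leave $G$ unchanged, so $\E|\one_{B'}(Z^{ab})-G|\le p/8$. Hence the event $\{X\in B',\,Z^{ab}\notin B'\}$ has probability at most $p/4$ for each of the three pairs $(a,b)\ne(0,0)$. With probability at least $p/4$, all four paths therefore lie in $B'$. On this event \eqref{eq:QN} holds by Lemma~\ref{lem:four}, and so $|Q_N|\le4c$. As this is true for every $N$, we have a contradiction.
\end{proof}

\end{document}
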